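# The Ulrich complexity of general double solids

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $X$ be a general complex double covering of $\mathbb P^n$, $n\ge3$, branched in degree $2m$. Vacca determined when $X$ has an Ulrich bundle of rank $2$. We solve the same problem in ranks $3$ and $4$, and prove that for $m\ge5$ the rank $r$ of an Ulrich bundle satisfies $4\mid rm$. It follows that the minimal rank on a general double solid is $4$ for $5\le m\le20$ and $8$ for every odd $m\ge21$. For even $m\ge22$ we show that it lies between $5$ and $8$.

## Introduction

Writing a polynomial as the square of a matrix of polynomials is a problem about vector bundles. Let $b$ be a form of degree $2m$ defining a smooth hypersurface of $\mathbb P^n$, and let $f:X\to\mathbb P^n$ be the double covering $t^2=b$.

**Definition.** A vector bundle $\mathcal E\neq0$ on $X$ is *Ulrich* if $f_*\mathcal E$ is trivial. The least rank of such a bundle is the *Ulrich complexity* $\operatorname{uc}(X)$.

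An Ulrich bundle of rank $r$ amounts to a $2r\times2r$ matrix of forms of degree $m$ whose square is $b$ times the identity.

### Origins

The problem of computing the Ulrich complexity goes back to Eisenbud and Schreyer [ES]. Existence on double coverings was proved by Mohan Kumar, Narayanan and Parameswaran [KNP]. For $n\ge3$ and $m\ge2$, Vacca [V1, V2] showed that the general $X$ has an Ulrich bundle of rank $2$ exactly when $n=3$ and $m\le4$. He also found all possible ranks for $n=3$ and $m=2,3$. As far as we know, the Ulrich complexity of the general $X$ had not been computed in any other case in this range. For recent lower bounds on hypersurfaces, see [LRT].

### Our work

**Theorem A.** *Let $n\ge3$ and $m\ge2$, and let $X$ be the general double covering of $\mathbb P^n$ branched in degree $2m$.*

1. *$X$ has an Ulrich bundle of rank $3$ if and only if $n=3$ and $m\in\{2,4\}$.*
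2. *$X$ has an Ulrich bundle of rank $4$ if and only if either $n=3$ and $m\le20$, or $(n,m)\in\{(4,2),(4,3),(5,2)\}$.*
3. *If $m\ge5$ and $X$ has an Ulrich bundle of rank $r$, then $4\mid rm$.*

**Theorem B.** *The general double solid ($n=3$) satisfies*
$$\operatorname{uc}(X)=\begin{cases}2& 2\le m\le4,\\ 4&5\le m\le20,\\ 8& m\ge21\text{ odd}.\end{cases}$$
*For even $m\ge22$ we have $5\le\operatorname{uc}(X)\le8$, and $\operatorname{uc}(X)\in\{6,8\}$ if $m\equiv2\pmod 4$.*

The first line is Vacca's theorem. We do not determine the exact value for even $m\ge22$.

In rank $3$ we use Hitchin's quartic on $\Lambda^3\mathbb C^6$ [Hi], from which Manivel [Ma] built bundles on quartic surfaces. We show that the branch equation must be a pullback of this quartic, and that the general octic is one.

In rank $4$ we attach to each Ulrich bundle a morphism from $\mathbb P^n$ to the adjoint variety of $E_7$, and bound the dimension of the space of such morphisms. The existence statements in ranks $4$ and $8$ come from known results on sums of squares. Some of those are finite computer verifications, which we quote and do not repeat (Proposition 1.4).

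Part 3 follows from a parity statement for curves, of the kind Griffiths and Harris [GH] asked about for hypersurfaces.

### Content

Section 1 collects preliminaries. Sections 2, 3 and 4 prove the three parts of Theorem A. Section 5 deduces Theorem B.

## 1. Conventions and preliminaries

We work over $\mathbb C$, with $n\ge3$ and $m\ge2$. We put $S=\mathbb C[x_0,\dots,x_n]$ and $H=c_1(f^*\mathcal O(1))$, and write $\iota$ for the covering involution. A *square root of $b$ of size $\dim V$* is an element $A\in\operatorname{End}(V)\otimes S_m$ with $A^2=b\cdot\mathrm{id}_V$.

For a fixed size, the forms having a square root form a constructible set. Statements about the general $X$ refer to one rank at a time.

### 1.1. Square roots

**Proposition 1.1** ([V1]). *Let $X$ be smooth. Then $\operatorname{Pic}X=\mathbb ZH$, and $X$ has no Ulrich line bundle. It has an Ulrich bundle of rank $r$ if and only if $b$ has a square root of size $2r$. The general $X$ has one of rank $2$ if and only if $n=3$ and $m\le4$.*

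Since $T^2-b$ is irreducible, the characteristic polynomial of a square root is a power of $T^2-b$. So a square root has even size and trace zero.

**Lemma 1.2.** *Let $X$ be smooth and let $A$ be a square root of $b$ of size $2r\ge4$. Fix $\Lambda^{2r}V\cong\mathbb C$ and $c\in\mathbb C^*$.*

1. *The number $rm$ is even, and there is $\rho\in\Lambda^rV\otimes S_{(r-2)m/2}$ with the following property. Whenever $t^2=b(x)\neq0$,*
$$\rho(x)=\frac{\omega_+-\omega_-}{2t},\qquad \omega_+\wedge\omega_-=c\,t^r,$$
*where $\omega_\pm$ generates the top exterior power of the $(\pm t)$-eigenspace of $A(x)$.*
2. *If $n=3$, then $X$ carries a $1$-cycle of degree $(rm/2)^2$.*

*Proof.* The matrix $A-t$ has rank $r$ everywhere on $X$. This is clear for $t\neq0$. For $t=0$, the identities $A^2=0$ and $A\,\partial_iA+\partial_iA\,A=\partial_ib$ give $\ker A=\operatorname{im}A$, since some $\partial_ib$ is non-zero. Thus $\mathcal K=\ker(A-t)$ is a subbundle, and we have
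$$0\to\mathcal K\to V\otimes\mathcal O_X\to\iota^*\mathcal K(m)\to0. \tag{1}$$
As $\operatorname{Pic}X=\mathbb ZH$, we get $\det\mathcal K=\mathcal O_X(-rm/2)$.

The Plücker vector of $\mathcal K$ can be written $\omega_+=a+t\rho$, with $a$ and $\rho$ having coefficients in $S$. Put $\omega_-=a-t\rho$. The section $\omega_+\wedge\omega_-$ of $\mathcal O_X(rm)$ vanishes only on the integral divisor $t=0$, so it is a non-zero multiple of $t^r$. Rescaling $\omega_+$ proves 1.

For $n=3$ the even rational cohomology is generated by $H$, and $H^3=2$. By (1), $\operatorname{ch}(\mathcal K)=2r/(1+e^{mH})$, so $\operatorname{ch}_2(\mathcal K)=0$. Hence $c_2(\mathcal K)\cdot H=\frac12c_1(\mathcal K)^2\cdot H=(rm/2)^2$. ∎

**Lemma 1.3.** *If $X$ is smooth and has no Ulrich bundle of rank $\le r/2$, then every square root of size $2r$ has finite stabiliser in $SL(V)$.*

*Proof.* An eigenspace $V'$ of a non-scalar element of the stabiliser is preserved by $A$. We get square roots on $V'$ and on $V/V'$, one of which has size at most $r$. ∎

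### 1.2. Sums of squares

**Proposition 1.4.** *The general $b\in S_{2m}$ is a sum of*

1. *eight squares, if $n=3$* [FOS];
2. *seven squares, if $n=3$ and $m\le20$* ([On]; *see also* [BCCGO, §4]);
3. *seven squares, if $(n,m)\in\{(4,2),(4,3),(5,2)\}$* [FH].

By taking the differential of $(p_i)\mapsto\sum p_i^2$, items 2 and 3 say that the ideal of seven general forms of degree $m$ contains $S_{2m}$. Item 3 is covered by the verification in [FH] of Fröberg's conjecture for quadrics and cubics in at most eight variables. The three Hilbert functions are $(1,5,8)$, $(1,5,15,28,35,21)$ and $(1,6,14,14)$.

There are $2k+1$ anticommuting matrices $\gamma_i$ of size $2^k$ with $\gamma_i^2=1$, and $(\sum p_i\gamma_i)^2=\sum p_i^2$. So seven squares give an Ulrich bundle of rank $4$, and eight squares give one of rank $8$.

## 2. Ulrich bundles of rank 3

Let $\dim V=6$. Hitchin [Hi] defines an $SL(V)$-equivariant quadratic map $\rho\mapsto K_\rho$ from $\Lambda^3V$ to $\mathfrak{sl}(V)$, and an invariant quartic $\lambda$. They satisfy
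$$K_\rho^2=\lambda(\rho)\,\mathrm{id},\qquad \lambda(\omega+\omega')=(\omega\wedge\omega')^2\quad\text{for decomposable }\omega,\omega'.$$

**Proposition 2.1.** *A smooth $X$ has an Ulrich bundle of rank $3$ if and only if $m$ is even and $b=\lambda(\rho)$ for some $\rho\in\Lambda^3V\otimes S_{m/2}$.*

*Proof.* If $b=\lambda(\rho)$, then $K_\rho$ is a square root. Conversely, Lemma 1.2 with $c=4$ gives $\lambda(\rho)=t^2=b$. ∎

### 2.1. Non-existence

Put $m=2k$. By Lemma 1.3, $\rho$ has finite stabiliser in $SL(V)$ whenever $\lambda(\rho)$ defines a smooth hypersurface. So existence for general $b$ requires
$$20\dim S_k-35\ge\dim S_{4k}.$$
The ratio $\dim S_{4k}/\dim S_k=\prod_{i=1}^n\frac{4k+i}{k+i}$ increases with $n$ and $k$. It exceeds $20$ for $(n,k)=(3,3),(4,2),(5,1)$. For $(n,k)=(4,1)$ the inequality would read $65\ge70$. Only $n=3$ and $m=2,4$ remain.

### 2.2. Existence

For $n=3$ and $m=2,4$, we show that the differential of $\rho\mapsto\lambda(\rho)$ is surjective somewhere. Equivalently, we find $\rho$ such that the partial derivatives of $\lambda$, evaluated at $\rho$, generate an ideal containing $S_{2m}$.

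Take ten variables $x_{ab}=x_{ba}$, indexed by the edges of the complete graph on $\{0,\dots,4\}$. Put $\sigma_a=\prod_{b\neq a}x_{ab}$.

**Lemma 2.2.** *On a suitable coordinate subspace of $\Lambda^3V$ with coordinates $x_{ab}$, the twenty partial derivatives of $\lambda$ restrict, up to non-zero scalars, to*
$$x_{ab}x_{ac}x_{bc}\qquad\text{and}\qquad(\epsilon_a\sigma_a+\epsilon_b\sigma_b)/x_{ab},$$
*where the $\epsilon_a$ are non-zero constants.*

*Proof.* Index a basis of $V$ by $\mathbb Z/5\cup\{\infty\}$, so that coordinates on $\Lambda^3V$ are indexed by triples. By torus invariance, a monomial of $\lambda$ consists of four triples covering each index twice. Such triples either form two complementary pairs, or meet pairwise in exactly one index. Call a quadruple of the second kind a *tetrahedron*.

All tetrahedra are equivalent under permutations. They have non-zero coefficient, because $\lambda$ does not vanish on the real part of $(e_1+ie_2)\wedge(e_3+ie_4)\wedge(e_0+ie_\infty)$.

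Keep only the triples $P_i=\{\infty,i+2,i+3\}$ and $Q_i=\{i,i+2,i+3\}$, and call their coordinates $x_{i-1,i+1}$ and $x_{i-2,i+2}$. No two of them are complementary, so only tetrahedra contribute to the restricted derivatives.

The tetrahedra made of these triples are the five translates of $\{P_1,P_4,Q_2,Q_3\}$. Hence $\lambda$ restricts to $\sum\epsilon_a\sigma_a$, which gives the binomials.

The other ten triples are the translates of $\{0,1,4\}$ and $\{\infty,1,4\}$. The retained triples meeting these two in exactly one index are $P_1,P_4,Q_0$ and $P_0,Q_2,Q_3$ respectively. They give $x_{02}x_{03}x_{23}$ and $x_{14}x_{04}x_{01}$. ∎

Since the graph has odd cycles, the ideal of these derivatives contains every $\sigma_a$. Let $I$ be the monomial ideal generated by the triangles $x_{ab}x_{ac}x_{bc}$, the $\sigma_a$, and the $\sigma_a/x_{ab}$ with $a<b$.

**Lemma 2.3.** *$I$ contains the Stanley–Reisner ideal of the boundary of a simplicial $5$-polytope with ten vertices.*

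*Proof.* On the space $\{y\in\mathbb R^5:\sum y_i=0\}$ consider the ten functionals
$$g_{ab}(y)=y_a+y_b+\varepsilon\sum_i i\,y_i.$$
We claim that, for small $\varepsilon>0$ and every $y\neq0$, the product of the $x_{ab}$ with $g_{ab}(y)>0$ lies in $I$.

First take $\varepsilon=0$, and order the coordinates as $y_a\ge y_c\ge y_d\ge y_e\ge y_b$. If $y_c+y_d>0$, the triangle $acd$ is positive. Otherwise $y_a+y_e=-(y_c+y_d)-y_b>0$, so $ac,ad,ae$ are positive. The edge $ab$ is then positive too, unless $y_c=y_d=y_e=0$. So the claim fails only on the rays $y_a=-y_b>0$, $y_c=y_d=y_e=0$ with $a>b$.

Near such a ray, for small $\varepsilon>0$, the edges $ac,ad,ae$ stay positive and
$$2g_{ab}+g_{cd}+g_{ce}+g_{de}=5\varepsilon\sum_i i\,y_i>0.$$
One of these four edges is therefore positive, and we obtain $\sigma_a$ or a triangle. Compactness of the unit sphere gives the claim. It persists when we move the $g_{ab}$ slightly into general position.

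Every open half-space contains at least three of the $g_{ab}$. So they form a Gale diagram of a simplicial polytope of dimension $10-4-1=5$ with ten vertices [Zi, Ch. 6]. If $F$ is not a face, there is $y\neq0$ with $g_{ab}(y)\le0$ for all $ab\notin F$. By the claim, the monomial of $F$ lies in $I$. ∎

**Lemma 2.4.** *For $n=3$ and $m=2,4$ there are $q_{ab}\in S_{m/2}$ such that the ideal $I(q)\subset S$ contains $S_{2m}$.*

*Proof.* By Stanley's theorem [St], the Stanley–Reisner ring of Lemma 2.3 has a linear Artinian reduction $R=\mathbb C[y_0,\dots,y_4]/J$ of top degree $5$, on which $y_0$ satisfies hard Lefschetz. In particular $R/(y_0)$ vanishes in degrees $\ge3$. This settles $m=2$.

For $m=4$, give the $y_i$ degree $2$, take variables $z_i$ of degree $1$, and consider the flat family
$$R_\varepsilon=R[z_0,\dots,z_4]/(z_0^2-y_0,\ z_1^2-\varepsilon y_1,\dots,z_4^2-\varepsilon y_4).$$
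The $y_0$-strings of $R$ are centred in degree $5$. So the $z_0$-strings of $R[z_0]/(z_0^2-y_0)$ are centred in degree $11/2$. The fibre $\varepsilon=0$ is the tensor product of this ring with four copies of $\mathbb C[z]/(z^2)$. By the Clebsch–Gordan rule, its strings for $\ell=\sum z_i$ are centred in degree $15/2$.

Thus $\ell$ is bijective from degree $7$ to degree $8$ for $\varepsilon=0$, and hence for general $\varepsilon$. For $\varepsilon\neq0$ the $y_i$, and so the $x_{ab}$, are quadrics in the $z_i$. Their restrictions to $\ell=0$ are the required $q_{ab}$. ∎

Substitute $x_{ab}=\tau^{a+b}q_{ab}$ in Lemma 2.2. The monomial $\sigma_a$ acquires the factor $\tau^{3a+10}$. After division by powers of $\tau$, the ideal of the derivatives therefore contains elements tending to the generators of $I(q)$ as $\tau\to0$. For general $\tau$ it contains $S_{2m}$. This proves Theorem A(1).

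## 3. Ulrich bundles of rank 4

### 3.1. The adjoint variety of $E_7$

Let $\dim V=8$, and use Cartan's model $\mathfrak g=\mathfrak e_7=\mathfrak{sl}(V)\oplus\Lambda^4V$. Let $G$ be the adjoint group and $O\subset\mathfrak g$ the minimal nilpotent orbit, that is, the orbit of the root vectors. Put
$$\mathcal M=\{\varphi\in\mathfrak g\otimes S_m:\ \varphi(x)\in O\text{ for all }x\neq0\}.$$

**Proposition 3.1.** *If $X$ is smooth, every square root $A$ of size $8$ is the $\mathfrak{sl}(V)$-component of an element of $\mathcal M$.*

*Proof.* For any basis of $V$ of volume $1$, the vectors $e_{1234}$ and $e_{5678}$ are opposite root vectors. Their bracket is $\kappa h$, where $h=\frac12\operatorname{diag}(1^4,(-1)^4)$ is the coroot and $\kappa\neq0$ does not depend on the basis. A non-zero element $2th+u\,e_{1234}+u'e_{5678}$ with $4t^2+\kappa uu'=0$ is nilpotent in this $\mathfrak{sl}_2$, so it lies in $O$.

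Take $\rho$ from Lemma 1.2 with $c=16/\kappa$. At a point with $t\ne0$, in an eigenbasis of $A(x)$, the element $A(x)+\rho(x)$ has the form above with $uu'=-ct^2/4$. So it lies in $O$. By continuity, $A+\rho$ takes values in $O\cup\{0\}$. Finally $A(x)\neq0$ for $x\neq0$, by the proof of Lemma 1.2. ∎

We now use a different decomposition of $\mathfrak g$. Number the simple roots as in Bourbaki, so that the highest root is $\theta=(2,2,3,4,3,2,1)$, of height $17$. Grade $\mathfrak g=\bigoplus_{i=-4}^4\mathfrak g_i$ by the coefficient of $\alpha_4$. Under the Levi factor $SL_3\times SL_2\times SL_4$ we have
$$\mathfrak g_4=\mathbb C^3,\qquad\mathfrak g_3=\mathbb C^2\otimes\mathbb C^4,\qquad\mathfrak g_2=\Lambda^2\mathfrak g_4\otimes\Lambda^2\mathbb C^4,\qquad \mathfrak g_{-2}=\mathfrak g_4\otimes\Lambda^2\mathbb C^4.$$
The roots of $\mathfrak g_4$ are $\theta$, $\theta-\alpha_1$ and $\theta-\alpha_1-\alpha_3$. The highest root of $\mathfrak g_3$ is $\beta=\theta-\alpha_1-\alpha_3-\alpha_4$. That of $\mathfrak g_2$ is $(1,1,2,2,2,2,1)$, of height $11$. We write $v_i$ for the components of $v\in\mathfrak g$.

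**Lemma 3.2.** *Let $v\in O$.*

1. *If $v_4=0$, the $2\times4$ matrix $v_3$ has rank at most $1$.*
2. *The projection $O\to\mathfrak g_4$ is a submersion outside $\{v_4=v_3=0\}$, a locus of codimension $6$.*
3. *If $v_4\neq0$ and $u\in T_vO\cap\mathfrak g_{\le k}$, then $u_k\in[\mathfrak g_{k-4},v_4]$.*
4. *If $v_4\ne0$, bracket with $v_4$ is injective on $\mathfrak g_{-3}$ and $\mathfrak g_{-4}$. On $\mathfrak g_{-2}$ it is a non-zero multiple of the wedge product with $v_4$.*

*Proof.* 1. Taking a limit under the grading torus gives $v_3\in O\cup\{0\}$, so $(\operatorname{ad}v_3)^2$ has rank at most $1$. A matrix of rank $2$ is conjugate to $e_\beta+e_\gamma$, where $\gamma=\beta-\alpha_2-\alpha_5$ is orthogonal to $\beta$. The image of $\operatorname{ad}(e_\beta+e_\gamma)^2$ contains both $e_\beta$ and $e_\gamma$.

2\. If $v_4\neq0$, then $[\mathfrak g_0,v_4]=\mathfrak g_4$. If $v_4=0\neq v_3$, we may assume $v_3=e_\beta$, and $[\mathfrak g_1,e_\beta]=\mathfrak g_4$.

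The orbits of the negative Borel subgroup on $\mathbb P(O)$ are those of the points $[e_\gamma]$. The codimension of such an orbit is the least number of simple reflections taking $\theta$ to $\gamma$. This number is $17-\operatorname{ht}\gamma$ for $\gamma>0$, and is at least $17$ for $\gamma<0$. Our locus is the union of the orbits with $\gamma$ of degree $\le2$, so its codimension is $17-11$.

3\. The associated graded space of $T_vO=[\mathfrak g,v]$ contains $[\mathfrak g,v_4]$. Both have dimension $\dim O$, because $v_4\in O$. So they are equal.

4\. A root of degree $3$ or $4$ involves $\alpha_1$, so it pairs positively with $\theta$. This gives injectivity for $v_4=e_\theta$, hence for all $v_4\ne0$. The last assertion follows from Schur's lemma. ∎

### 3.2. Two estimates for matrices of rank one

Put $s=\dim S_m$ and $w=s-3$. We use Hopf's lemma: a bilinear map $D\times N\to N'$ of non-zero complex vector spaces without zero divisors satisfies $\dim N'\ge\dim D+\dim N-1$. Applying it to tangent spaces is modelled on the proof of Martens' theorem [ACGH, Ch. IV].

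**Lemma 3.3.** *Let $\Gamma$ be an integral projective variety and $W$ a $w$-dimensional space of sections of a line bundle. The $2\times4$ matrices $(a_{ij})$ over $W$ with $a_{11}\neq0$ and with rank at most $1$ on $\Gamma$ form a set of dimension at most $4w+1$.*

*Proof.* Take a general point of a reduced component. Put $\xi=a_{21}/a_{11}\in\mathbb C(\Gamma)$, $N=\{u\in W:\xi u\in W\}$ and $k=\dim N$. Then $\dim(W+\xi W)=2w-k$, and the spaces $N$ form a vector bundle near our point.

Let $\dot a$ be a tangent vector. Differentiating the relations $\xi u=u'$, for $u\in N$, shows that $\dot\xi$ lies in
$$D=\{\mu\in\mathbb C(\Gamma):\mu N\subset W+\xi W\}.$$
Hopf's lemma gives $\dim D\le2(w-k)+1$. If $\dot\xi=0$, then $\dot a_{2j}=\xi\dot a_{1j}$, which leaves at most $4k$ parameters. The total is at most $2w+2k+1\le4w+1$. ∎

For $n=3$ we need a version in which $\Gamma$ is finite.

**Lemma 3.4.** *Let $n=3$ and $m\ge8$. Let $C\subset\mathbb P^3$ be a smooth complete intersection of type $(m,m)$, and put $L=\mathcal O_C(m)$. Consider the data $(g,a_{ij})\in H^0(L)^9$ such that:*

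- *the divisor $\Gamma_g$ of $g$ is reduced;*
- *$a_{11}$ vanishes nowhere on $\Gamma_g$;*
- *the $2\times4$ matrix $(a_{ij})$ has rank $1$ on $\Gamma_g$.*

*They form a set of dimension at most $5w+10$.*

*Proof.* We have $h^0(L)=w+1$. Let $\partial_g:H^0(\mathcal O_{\Gamma_g})\to H^1(L^{-1})$ be the connecting map of
$$0\to L^{-1}\xrightarrow{\,g\,}\mathcal O_C\to\mathcal O_{\Gamma_g}\to0.$$
Its kernel is $\mathbb C$, and its image is the kernel of multiplication by $g$.

To our data attach $\xi=a_{21}/a_{11}\in H^0(\mathcal O_{\Gamma_g})$ and $e=\partial_g(\xi)$. The space
$$N_e=\ker\big(e:H^0(L)\to H^1(\mathcal O_C)\big)$$
contains $g$ and the $a_{1j}$, so it has no base points. Write $\dim N_e=k+1$. Multiplication by $e$ then has rank $c=w-k$.

Given $e$, the sections $g,a_{1j}$ depend on at most $5(k+1)$ parameters. They determine $\xi$ up to a constant, and then each $a_{2j}$ up to a multiple of $g$. So the fibre over $e$ has dimension at most $5k+10$. It suffices to bound by $5c$ the dimension of the tangent space at $e$ to the locus of rank $\le c$, namely
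$$T=\{e'\in H^1(L^{-1}):e'N_e\subset e\,H^0(L)\}.$$

This space depends only on $e$, so we now take $g\in N_e$ general. Its divisor $\Gamma$ consists of $m^3$ distinct points, and $e=\partial_g(\xi)$ for some $\xi$. Put $W=H^0(L)/\mathbb Cg$ and $N=N_e/\mathbb Cg$, viewed inside $H^0(L|_\Gamma)$. Then $\dim(W+\xi W)=w+c$.

Multiplication by $g$ sends $T$ to a space of dimension $c$. Its kernel is $D/\mathbb C$, where
$$D=\{\mu\in H^0(\mathcal O_\Gamma):\mu N\subset W+\xi W\}.$$
Thus $\dim T\le c+\dim D-1$. Some element of $N$ vanishes nowhere on $\Gamma$, so $\dim D\le w+c$. If $w\le3c+1$, this gives $\dim T\le5c$.

Suppose instead that $3c\le w-2$. Since $m\ge8$,
$$2\dim N_e\ \ge\ \frac{4s-2}3\ >\ \frac{m+4}{m+1}\,s-8\ =\ h^0(\mathcal O_C(m+1)).$$
Hence $\ell N_e\cap\ell'N_e\neq0$ for all non-zero linear forms $\ell,\ell'$. Each $\ell/\ell'$ is therefore a ratio of elements of $N_e$, so $N_e$ maps $C$ birationally onto its image. By the general position theorem [ACGH, Ch. III], any $k$ points of $\Gamma$ impose independent conditions on $N$.

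Choose $\Gamma_1\subset\Gamma$ on which $D$ restricts isomorphically. Choose a set $\Gamma_2$ of $k-1$ further points, or all the remaining points if there are fewer. Products of $D$ with elements of $N$ vanishing on $\Gamma_2$ span all sections on $\Gamma_1\cup\Gamma_2$ that vanish on $\Gamma_2$. Moreover $1\in D$, and $N$ surjects onto the sections on $\Gamma_2$. Therefore
$$w+c\ \ge\ \dim(D\cdot N)\ \ge\ \min(m^3,\ \dim D+k-1).$$
As $w+c\le2w<m^3$, we get $\dim D\le2c+1$ and $\dim T\le3c$. ∎

### 3.3. The dimension count

**Proposition 3.5.** *If $n\ge4$, or if $n=3$ and $m\ge8$, then $\dim\mathcal M\le7s+42$.*

*Proof.* Write $\varphi_4=(f_1,f_2,f_3)$, $\varphi_3=(a_{ij})$ and $\Gamma=\{\varphi_4=0\}\subset\mathbb P^n$.

**Step 1: General position.** Every component of $\mathcal M$ is $G$-stable. By Lemma 3.2(2) and Kleiman's transversality theorem [Kl], its general member has $\Gamma$ of codimension $3$, and smooth outside a set of codimension at least $6$ in $\mathbb P^n$.

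For $n\ge4$, it follows that $\Gamma$ is a normal connected complete intersection, hence integral. For $n=3$ it is reduced, and by the same argument $C=\{f_1=f_2=0\}$ is a smooth curve. Acting by $SL_2\times SL_4$, we may also assume that $a_{11}$ vanishes identically on no component of $\Gamma$. By Lemma 3.2(1), $\varphi_3$ has rank at most $1$ on $\Gamma$.

**Step 2: The pairs $(\varphi_4,\varphi_3)$.** For $n\ge4$, choose $\varphi_4$, apply Lemma 3.3 to $W=S_m/\langle f_1,f_2,f_3\rangle$, and lift the eight entries to $S_m$. This gives at most $3s+(4w+1)+24$ parameters.

For $n=3$, choose $f_1,f_2$, apply Lemma 3.4, and lift the nine sections. This gives at most $2s+(5w+10)+18$ parameters. Both numbers equal $7s+13$.

**Step 3: The fibres.** A tangent vector to a fibre of $\varphi\mapsto(\varphi_4,\varphi_3)$ is an element $\psi\in\mathfrak g_{\le2}\otimes S_m$ with $\psi(x)\in T_{\varphi(x)}O$ for all $x\ne0$.

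By Lemma 3.2(3) and (4), $\varphi_4\wedge\psi_2=0$. The Koszul complex of $\varphi_4$ is exact, so $\psi_2=[\eta,\varphi_4]$ for a constant $\eta\in\mathfrak g_{-2}$. Subtracting $[\eta,\varphi]$, we may assume $\psi_2=0$.

Outside $\Gamma$ we now have $\psi_1=[\eta',\varphi_4]$ for a unique regular function $\eta':\mathbb P^n\setminus\Gamma\to\mathfrak g_{-3}$. It is constant, since $\Gamma$ has codimension $3$. So we can remove $\psi_1$, and then $\psi_0$ in the same way. The remainder lies in $\mathfrak g_{<0}$ and vanishes by Lemma 3.2(3).

The fibres therefore have dimension at most $\dim\mathfrak g_{\le-2}=18+8+3=29$. ∎

*Proof of Theorem A(2).* Existence in the listed cases follows from Proposition 1.4.

In every other case, Proposition 3.5 applies and the general $X$ has no Ulrich bundle of rank $\le2$. Suppose it has one of rank $4$. By Proposition 3.1, the elements $(A,\rho)\in\mathcal M$ for which $A^2$ is scalar dominate $S_{2m}$. By Lemma 1.3, the general fibre is a union of $SL(V)$-orbits of dimension $63$. Hence
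$$\dim S_{2m}\le7\dim S_m-21.$$
The ratio $\dim S_{2m}/\dim S_m$ increases with $n$ and $m$. At $(n,m)=(3,21),(4,4),(5,3),(6,2)$ it equals
$$\frac{14190}{2024},\qquad\frac{495}{70},\qquad\frac{462}{56},\qquad\frac{210}{28}.$$
All four numbers exceed $7$, a contradiction. ∎

## 4. Curves on very general double solids

In this section $n=3$.

**Proposition 4.1.** *If $m\ge5$ and $b$ is very general, every curve on $X$ has even degree with respect to $H$.*

Step 1 below is the infinitesimal argument of Green and Voisin ([Gr], [Vo, Ch. 7]; see [MS] for cyclic coverings). It gives only rational information. The remaining steps control the torsion by combining a residue with monodromy, in the spirit of Bloch and Esnault [BE].

*Proof.* Suppose not. Then some component of the relative Hilbert scheme, parametrising integral curves of odd degree $d$, dominates $S_{2m}$. Taking a multisection, we get a connected finite étale covering $T\to P^\circ$ of a dense open subset of $S_{2m}$, and a family of such curves $C_\tau\subset X_\tau$ for $\tau\in T$.

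Choose general coordinates, and put $\Sigma=f^{-1}\{x_0=0\}$ and $\Lambda=f^{-1}\{x_0=x_1=0\}$. Let $P\subset S_{2m}$ be the open set where $X,\Sigma,\Lambda$ are smooth. After shrinking $P^\circ$, we may assume that:

- $P^\circ\subset P$ and $C_\tau\cap\Lambda_\tau=\emptyset$;
- the varieties $U_\tau=X_\tau\setminus(C_\tau\cup\Lambda_\tau)$ form a topological fibration, whose cohomology is a variation of mixed Hodge structure.

The cycle $C_\tau-\frac d2\Lambda_\tau$ is homologically trivial, so residues give an exact sequence
$$0\to H^3(X_\tau,\mathbb Q)\to H^3(U_\tau,\mathbb Q)\to\mathbb Q\cdot\big(C_\tau-\tfrac d2\Lambda_\tau\big)\to0. \tag{2}$$
The last term has type $(2,2)$. In particular $H^3(U_\tau)$ has weights at most $4$.

**Step 1: The sequence (2) splits as a sequence of local systems.** Let $\mathcal H$ be the flat bundle with fibre $H^3(X_\tau,\mathbb C)$. We claim that
$$0\to F^2\mathcal H\xrightarrow{\nabla}\Omega^1_T\otimes F^1\mathcal H\xrightarrow{\nabla}\Omega^2_T\otimes\mathcal H \tag{3}$$
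is exact. Let $J$ be the Jacobian ideal of $b$ and $R=S/J$. By the Griffiths–Steenbrink description [Do], $H^{3-q,q}(X)=R_{(2q+1)m-4}$, and tangent vectors act by multiplication up to non-zero scalars. The graded pieces of (3) are thus dual to
$$\Lambda^2S_{2m}\otimes R_{a-2m}\to S_{2m}\otimes R_a\to R_{a+2m}\to0,\qquad a=3m-4,\ 5m-4,\ 7m-4.$$

Since $m\ge5$, we have $a>2m$. So $J_{a+2m}=S_{2m}J_a$, and it suffices to prove exactness with $S$ in place of $R$. The kernel of multiplication is spanned by the differences $u\otimes(M/u)-u'\otimes(M/u')$, where $u,u'$ are divisors of degree $2m$ of a monomial $M$. Such a difference is a boundary when $uu'\mid M$. Now $\deg M>4m$. In a set with more than $4m$ elements, any two subsets of size $2m$ are joined by a chain of such subsets with consecutive members disjoint. Applying this to the factors of $M$ proves the claim.

Locally on $T$, lift the generator in (2) to a holomorphic section of $F^2$. By Griffiths transversality, its derivative is a closed section of $\Omega^1_T\otimes F^1\mathcal H$. By (3), the lift can be corrected to a unique flat lift in $F^2$. These lifts glue, so (2) splits over $\mathbb C$, and hence over $\mathbb Q$. Let $\gamma_\tau\in H^3(U_\tau,\mathbb Q)$ be a flat rational lift.

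The residue of $\gamma_\tau$ along $C_\tau$ is integral. So $\gamma_\tau$ modulo $\mathbb Z$ extends uniquely to a flat family of characters
$$\chi_\tau\in H^3(X_\tau\setminus\Lambda_\tau,\mathbb Q/\mathbb Z)=\operatorname{Hom}\big(H_3(X_\tau\setminus\Lambda_\tau,\mathbb Z),\mathbb Q/\mathbb Z\big).$$
Since $d$ is odd, $\chi_\tau$ takes the value $\frac12$ on a sphere linking $\Lambda_\tau$.

The surface $\Sigma\setminus\Lambda$ is diffeomorphic to the Milnor fibre of $t^2-b(0,0,x_2,x_3)$, so it is simply connected. By the Gysin sequence, $H_3(X\setminus\Sigma,\mathbb Z)\to H_3(X\setminus\Lambda,\mathbb Z)$ is surjective. Hence
$$\chi_\tau\neq0\quad\text{on }H_3(X_\tau\setminus\Sigma_\tau,\mathbb Z). \tag{4}$$

**Step 2: A primitive torus.** Use affine coordinates $(1,x,y,z)$, and consider the pencil
$$b_\varepsilon=(xyz)^2+\varepsilon h.$$
Here $h$ is a negative definite real form of degree $2m$. Such forms are Zariski dense, so we may assume that the pencil meets $P^\circ$.

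For small $\varepsilon$, lift the torus $|x|=|y|=|z|=1$ to $X\setminus\Sigma$ by taking the branch of $t$ close to $xyz$. Call the resulting cycle $\mathbb T$. Any other fixed choice of the three radii gives a homologous cycle once $\varepsilon$ is small enough.

For small real $\varepsilon>0$, the real points of $X$ with $x,y,z>0$ form an oriented $3$-manifold. It is compact, because $b_\varepsilon<0$ on the coordinate planes and near infinity. It meets $\mathbb T$ transversally in a single point, lying over $(1,1,1)$. So $\mathbb T$ has intersection number $\pm1$ with a class in $H_3(X\setminus\Sigma,\mathbb Z)$.

**Step 3: For small $\varepsilon$, $\chi_\tau(\mathbb T)=0$ for every $\tau$ over $b_\varepsilon$.** After a base change $\varepsilon=\zeta^k$, the pullback of $T$ to the pencil extends to a finite étale covering $\overline B$ of a Zariski neighbourhood of $\zeta=0$. Put $B=\overline B\setminus\{\zeta=0\}$, and let $\mathcal U\to B$ be the total space of the $U_\tau$.

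Since $B$ is an affine curve, the Leray spectral sequence shows that $\gamma$ lifts to $\tilde\gamma\in H^3(\mathcal U,\mathbb Q)$. By strictness of morphisms of mixed Hodge structures, we may take $\tilde\gamma\in W_4$.

The affine parts of the curves $f(C_\tau)$, for $\tau\in B$, lie in the zero set of a non-zero polynomial $\Phi(x,y,z,\zeta)$. Substitute
$$x=u_1,\qquad y=x^Nu_2,\qquad z=y^Nu_3,\qquad\zeta=z^Nu_4.$$
For $N\gg0$, one monomial of $\Phi$ divides all the others. So $\Phi$ becomes a monomial times a unit at $u=0$. Also $b_\varepsilon/(xyz)^2$ becomes a polynomial with value $1$ at $u=0$.

Fix $p\in\overline B$ over $\zeta=0$. The variety
$$\{(u,\tau,v)\in\mathbb A^4\times\overline B\times\mathbb A^1:\ \zeta(\tau)=z^Nu_4,\ \ v^2=b_\varepsilon/(xyz)^2\}$$
is étale over $\mathbb A^4$ at $(0,p,1)$. Let $Z$ be a small Zariski neighbourhood of this point, and let $j:Z^\circ\hookrightarrow Z$ be the complement of $u_1u_2u_3u_4=0$. Setting $t=v\,xyz$ defines a morphism $Z^\circ\to\mathcal U$.

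By the construction of the weight filtration [De, §3.2], $W_5H^3(Z^\circ,\mathbb Q)$ maps to zero in $H^0(Z,R^3j_*\mathbb Q)$. Hence $\tilde\gamma$ restricts to zero on a small punctured polydisc $(\Delta^*)^4$ at our point.

This polydisc contains the tori $|u_1|=|u_2|=|u_3|=\eta$, $\zeta=\text{const}$, for a fixed small $\eta$ and all small $\zeta\ne0$. Their images lie in $U_\tau$ and are homologous to $\mathbb T$ in $X_\tau\setminus\Sigma_\tau$. So $\chi_\tau(\mathbb T)=0$ for $\tau$ near $p$. There are finitely many points $p$, which proves the assertion.

**Step 4: Monodromy.** Fix $b=b_\varepsilon$ with $\varepsilon>0$ small. Let $E\subset H_3(X\setminus\Sigma,\mathbb Z)$ be the common kernel of the $\chi_\tau$ with $\tau$ over $b$. It contains $\mathbb T$. It is stable under $\pi_1(P^\circ)$, and hence under $\pi_1(P)$.

The equation of $X\setminus\Sigma$ is a deformation, by terms of lower weight, of the isolated singularity $t^2-b(0,x,y,z)$. So $X\setminus\Sigma$ is diffeomorphic to its Milnor fibre. Such deformations include Morsifications, so $\pi_1(P)$ realises the monodromy group of the singularity. By [AGV, §§2–3], the vanishing cycles generate $H_3(X\setminus\Sigma,\mathbb Z)$ and form one monodromy orbit up to sign.

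The Picard–Lefschetz formula gives $(\mathbb T\cdot\delta)\,\delta\in E$ for every vanishing cycle $\delta$. By transitivity, $(\mathbb T\cdot\delta)\,\delta'\in E$ for all vanishing cycles $\delta,\delta'$. By Step 2, the integers $\mathbb T\cdot\delta$ have greatest common divisor $1$. So $E$ is the whole group, contradicting (4). ∎

*Proof of Theorem A(3).* Restricting square roots to a linear subspace, we may assume $n=3$. By Lemma 1.2(2), the very general $X$ then has a $1$-cycle of degree $(rm/2)^2$. This number is even by Proposition 4.1, so $4\mid rm$. ∎

## 5. Minimal rank on double solids

*Proof of Theorem B.* The case $m\le4$ is Proposition 1.1. For $m\ge5$, ranks $1$, $2$ and $3$ are excluded by Proposition 1.1 and Theorem A(1). Rank $4$ occurs exactly when $m\le20$, by Theorem A(2). Rank $8$ always occurs, by Proposition 1.4(1). Finally, Theorem A(3) excludes ranks $5,6,7$ for odd $m$, and ranks $5,7$ for $m\equiv2\pmod4$. ∎

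Taking direct sums, we also obtain complete lists of ranks.

**Corollary 5.1.** *The general octic double solid has Ulrich bundles of rank $r$ if and only if $r\ge2$. For odd $m$ with $5\le m\le19$, the general double solid has Ulrich bundles of rank $r$ if and only if $4\mid r$.*

**Question 5.2.** Is $\operatorname{uc}(X)=8$ for the general double solid with $m\ge22$ even?
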